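\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\title{Rational torsion points of order $\exp(c\sqrt{g})$ on simple Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct curves over $\Q$ of arbitrarily large genus $g$ whose Jacobians have geometric endomorphism ring $\Z$ and a rational torsion point of order at least $\exp(c\sqrt g)$, where $c>0$ is absolute. The orders in the sequences of Flynn, Lepr\'evost and later authors are quadratic in $g$.
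\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a curve of genus $g$ over $\Q$, always assumed smooth, projective and geometrically connected, and let $J$ be its Jacobian. Denote by $t(g)$ the supremum of the orders of the rational torsion points on the Jacobians of all such curves of genus at most $g$. Mazur~\cite{Maz} proved that $t(1)=12$. In higher genus, the torsion conjecture for abelian varieties predicts the following.

\begin{conjecture} \label{conj}
The quantity $t(g)$ is finite for every $g$.
\end{conjecture}

This is open for all $g\geq2$, and much work has gone into lower bounds. For small genus we refer to Howe, Lepr\'evost and Poonen~\cite{HLP} and to Balakrishnan, Najman, Shnidman and Sutherland~\cite{BNSS}.

The problem of how fast the order of a rational torsion point can grow with the genus was taken up by Flynn~\cite{Fly90}, \cite{Fly91}, who found sequences of hyperelliptic Jacobians with a point of order about $g^2$. Lepr\'evost~\cite{Lep92} reached $2g^2+2g+1$ and $2g^2+3g+1$. Further sequences are due to Lepr\'evost~\cite{Lep97}, to Patterson, van der Poorten and Williams~\cite{PPW}, and to Suluyer and Sadek~\cite{SS}, who obtained $4g^2+2g-2$. In all of these the order is quadratic in $g$.

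Two related problems are easier. First, the whole torsion group may be exponentially large, as happens when a hyperelliptic curve has only rational Weierstrass points. The size of the group says little about its exponent. For instance, the rational cusps of $X_1(p)$ generate a group of order $p^{(3/4+o(1))p}$ (see~\cite[Chapter~6]{KL}), but since there are $(p-1)/2$ of them, this only guarantees a point of order $p^{3/2+o(1)}$. Second, products of the Jacobians of the curves $y^2+y=x^p$ give abelian varieties of dimension $g$ with a point of order $\exp(c\sqrt{g\log g})$. These products are neither simple nor presented as Jacobians.

We show that growth of nearly the same speed occurs on Jacobians, and even on Jacobians with no endomorphisms other than the integers. Such Jacobians are geometrically simple.

\begin{theorem} \label{thm:main}
There is an absolute constant $c_0>0$ with the following property. For every sufficiently large $g$, there exist infinitely many curves over $\Q$ of genus at most $g$, pairwise non-isomorphic over $\Qbar$, such that $\End(J_{\Qbar})=\Z$ and $J(\Q)$ contains a torsion point of square-free order at least $\exp(c_0\sqrt g)$.
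\end{theorem}

In particular, a quantitative form of Conjecture~\ref{conj} cannot be polynomial in the genus.

\begin{corollary}
One has $\log t(g)\gg\sqrt g$.
\end{corollary}

At the cost of a logarithmic factor, the order can be made explicit.

\begin{theorem} \label{thm:lcm}
For every integer $k\geq2$, there exist infinitely many curves over $\Q$ of genus $O((k\log k)^2)$, pairwise non-isomorphic over $\Qbar$, such that $\End(J_{\Qbar})=\Z$ and $J(\Q)$ contains a point of order $\operatorname{lcm}(1,2,\dots,k)$.
\end{theorem}

If $J$ has good reduction at an odd prime $p$, its rational torsion group has order at most $(1+\sqrt p)^{2g}$. We do not decide whether points of exponentially large order exist, and our results say nothing about hyperelliptic curves.

Our curves have equations
\[ \prod_{i}(y-f_i(x)-\kappa_i)^{a_i}=c . \]
The factors are units on the affine curve, as in the number fields of Ankeny, Brauer and Chowla~\cite{ABC}. Like Flynn and Lepr\'evost, we obtain torsion from functions whose divisors are supported on very few points. When two factors of exponent one differ by a constant, their quotient has a single zero and a single pole, of an order which depends linearly on the exponents $a_i$. By arranging the polynomials $f_i$ along a binary tree, we give each such pair of factors its own order while keeping the genus small.

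\subsection*{Organisation of the paper}
In Section~\ref{sec:proof} we deduce both theorems from Propositions~\ref{prop:curves}, \ref{prop:primes} and~\ref{prop:even}. The last two are combinatorial and are proved in Section~\ref{sec:trees}. Section~\ref{sec:curves} contains the geometry and proves Proposition~\ref{prop:curves}.

\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:lcm}} \label{sec:proof}

All implied constants are absolute. A \emph{configuration} is a finite family $(f_i,a_i)_{i\in I}$, with $f_i\in x\Z[x]$ and $a_i\in\Z_{\geq1}$, which satisfies three conditions.
\begin{itemize}
\item[(C1)] No polynomial occurs more than twice, and if $f_i=f_{i'}$ with $i\neq i'$, then $a_i=a_{i'}=1$. We then call $i$ and $i'$ \emph{twins}.
\item[(C2)] There are at least four pairs of twins.
\item[(C3)] Some difference $f_i-f_j$ has degree one.
\end{itemize}
For $i\in I$, set
\begin{equation} \label{eq:m}
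m_i=\sum_{\substack{j\in I\\ f_j\neq f_i}}a_j\deg(f_i-f_j).
\end{equation}
We call $\sum_{i\in I}m_i$ the \emph{size} of the configuration. Its \emph{orders} are the integers $m_i$ for which $i$ has a twin.

The next statement, proved in Section~\ref{sec:curves}, explains these names.

\begin{proposition} \label{prop:curves}
Given a configuration, there exist infinitely many curves over $\Q$, pairwise non-isomorphic over $\Qbar$, of genus
\begin{equation} \label{eq:genus}
1+\frac12\sum_{i\in I}\bigl(m_i-a_i-\gcd(a_i,m_i)\bigr),
\end{equation}
such that $\End(J_{\Qbar})=\Z$ and $J(\Q)$ contains a point of exact order $m$ for every order $m$ of the configuration.
\end{proposition}

Note that \eqref{eq:genus} is at most the size. The configurations that we need are built in Section~\ref{sec:trees}. Let $F_n$ be the Fibonacci numbers, with $F_1=F_2=1$.

\begin{proposition} \label{prop:primes}
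Let $N$ be sufficiently large and $S=F_N$. There is a configuration of size $O(S^2)$ whose orders include $\gg S/\log S$ distinct primes greater than $S$.
\end{proposition}

\begin{proposition} \label{prop:even}
Let $L\geq2$. There is a configuration of size $O(4^LL^2)$ whose orders are $2^L$ consecutive even integers.
\end{proposition}

For Theorem~\ref{thm:main}, use Proposition~\ref{prop:primes} with $N$ as large as possible subject to the bound for the size being at most $g$. Then $S\gg\sqrt g$. On each Jacobian given by Proposition~\ref{prop:curves}, add up one point for each of the prime orders. The order of the sum is the product of these primes, and its logarithm is $\gg S$.

For Theorem~\ref{thm:lcm}, use Proposition~\ref{prop:even} with the least $L\geq2$ such that $2^L\geq k$. Every $n\leq k$ divides one of the orders. Hence $\operatorname{lcm}(1,\dots,k)$ divides the exponent of the torsion group of $J(\Q)$, and is therefore the order of one of its points.

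\section{The construction of the configurations} \label{sec:trees}

\subsection{Trees of polynomials}

Consider a finite rooted binary tree. Its vertices are words $v=v_1\cdots v_{|v|}$ in the letters $0$ and $1$, the root being the empty word. Give each leaf $v$ a positive integer weight $W_v$, and give every other vertex the sum of the weights of its children. Let $S$ be the weight of the root, and let $\sigma_v$ be the sum of the weights of the nonempty prefixes of $v$, including $v$ itself.

Fix an integer $N$ greater than the length of every leaf. For a leaf $v$, put
\[ h_v=\sum_{l=1}^{|v|}v_l\,x^{N+1-l},\qquad D_v=N-|v|. \]
We attach to each leaf $v$ a set of indices $I_v$, with exponents $a_j$ adding up to $W_v$ and with polynomials satisfying $\deg(f_j-h_v)\leq D_v$.

\begin{lemma} \label{lem:tree}
Let $I$ be the disjoint union of the sets $I_v$. If $i\in I_v$ and $f_i=h_v$, then
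\[ m_i=NS-\sigma_v-D_vW_v+\sum_{\substack{j\in I_v\\ f_j\neq h_v}}a_j\deg(f_j-h_v). \]
\end{lemma}

\begin{proof}
Let $\lambda(v,v')$ be the length of the longest common prefix of two leaves. If $v'\neq v$, then $h_v-h_{v'}$ has degree $N-\lambda(v,v')$, which exceeds $D_{v'}$. The indices in $I_{v'}$ thus contribute $W_{v'}(N-\lambda(v,v'))$ to \eqref{eq:m}. Counting each nonempty prefix of $v$ once for every leaf that extends it, we find
\[ \sum_{v'}W_{v'}\bigl(N-\lambda(v,v')\bigr)=NS-\sigma_v, \]
where $v'$ runs over all leaves. The term $v'=v$ equals $D_vW_v$, and must be replaced by the contribution of $I_v$.
\end{proof}

\subsection{Consecutive orders}

We prove Proposition~\ref{prop:even}. Take as leaves all words of length $L$, with $W_v=3+v_1+\dots+v_L$, and let $N=L+2$, so that $D_v=2$. Let $I_v$ consist of two twins with polynomial $h_v$ and one index with polynomial $h_v+x$ and exponent $W_v-2$. By Lemma~\ref{lem:tree}, the order attached to $v$ is
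\[ NS-\sigma_v-W_v-2 . \]
The prefix of $v$ of length $d$ has weight $2^{L-d}(v_1+\dots+v_d)$ plus a quantity independent of $v$. The coefficient of $v_l$ in $\sigma_v+W_v$ is therefore
\[ \sum_{d=l}^L2^{L-d}+1=2^{L-l+1}. \]
It follows that the orders are the integers $M-2j$ with $0\leq j<2^L$, for some integer $M$.

Now add one more index, with exponent $1$ and polynomial $x^e$, where $e\in\{N+1,N+2\}$ is such that $M+e$ is even. This increases every order by $e$. Conditions (C1)--(C3) hold. There are $O(2^L)$ indices, the exponents add up to $O(2^LL)$ and the degrees are $O(L)$, so the size is $O(4^LL^2)$. \qed

\subsection{The Fibonacci tree}

To obtain prime orders, we want each leaf to have a choice of about $\log S$ values, with no value available to two leaves. Fibonacci weights achieve this without leaving gaps.

\begin{lemma} \label{lem:windows}
Let $N$ be sufficiently large and $S=F_N$. The set $\mathcal{J}$ of the $S$ integers in the interval $(NS-F_{N+1},NS-F_{N-1}]$ can be partitioned into intervals $\mathcal{J}_v$ of length $O(\log S)$ with the following property. For any choice of one integer in each $\mathcal{J}_v$, there is a configuration of size $O(S^2)$ whose orders are the chosen integers.
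\end{lemma}

\begin{proof}
Let $n_0$ be the least integer with $F_{n_0-2}\geq2N+3$, so that $F_{n_0}\asymp N\asymp\log S$. Label the root by $N$. Give each vertex of label $n>n_0$ two children, labelled $n-2$ and $n-1$. The leaves then have label $n_0-1$ or $n_0$, and length at most $N-n_0$. A vertex of label $n$ receives the weight $F_n$, which is compatible with the addition of weights. For every leaf, one has $3\leq n_0\leq D_v\leq N$.

To a vertex $v$ of label $n$ we associate the interval
\[ \mathcal{I}_v=[\sigma_v+F_{n-1},\ \sigma_v+F_{n+1}), \]
of length $F_n$. If $v$ has children, their intervals are
\begin{align*}
\sigma_v+F_{n-2}+[F_{n-3},F_{n-1})&=\sigma_v+[F_{n-1},F_n),\\
\sigma_v+F_{n-1}+[F_{n-2},F_{n})&=\sigma_v+[F_{n},F_{n+1}),
\end{align*}
and they partition $\mathcal{I}_v$. Hence the intervals of the leaves partition $[F_{N-1},F_{N+1})$. We let $\mathcal{J}_v$ be the set of integers in $NS-\mathcal{I}_v$.

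Let $v$ be a leaf of label $n$, and let $NS-r$ be the integer chosen in $\mathcal{J}_v$. The number $\rho=r-\sigma_v-2D_v$ satisfies $3\leq\rho<F_{n+1}$. Write $\rho=A_1+2A_2$ with $A_1\in\{1,2\}$ and $A_2\geq1$, and set $A_0=F_n-3-A_1-A_2$. For large $N$, we have
\[ A_0\geq F_n-4-\tfrac12F_{n+1}=\tfrac12F_{n-2}-4\geq1. \]
Writing $D=D_v$, let $I_v$ consist of two twins with polynomial $h_v$ and of the four pairs
\[ (h_v+x^{D},A_0),\quad (h_v+x^{D}+x,1),\quad (h_v+x^{D-1},A_1),\quad (h_v+x^{D-2},A_2). \]
The exponents add up to $W_v=F_n$. By Lemma~\ref{lem:tree}, the order attached to $v$ is
\[ NS-\sigma_v-DW_v+D(W_v-2)-A_1-2A_2=NS-r. \]

Conditions (C1)--(C3) hold when $N$ is large. There are at most $S/F_{n_0-1}\leq S/N$ leaves, each with six indices, and every $m_i$ is at most $NS$. The size is thus at most $6S^2$.
\end{proof}

\subsection{Intervals containing a prime}

All elements of $\mathcal{J}$ exceed $S$. To finish the proof of Proposition~\ref{prop:primes}, it is therefore enough to show that $\gg S/\log S$ of the intervals $\mathcal{J}_v$ contain a prime. We use the classical combination of an upper bound sieve with the Cauchy--Schwarz inequality.

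Let $\pi_v$ be the number of primes in $\mathcal{J}_v$. The interval $\mathcal{J}$ has length $S$ and its elements are $\asymp S\log S$, so the prime number theorem with de la Vall\'ee Poussin's error term gives
\[ \sum_v\pi_v\sim\frac{S}{\log S}. \]
For $1\leq h\leq S$, Brun's sieve~\cite[Theorem~2.2]{HR} shows that
\[ \#\{p\in\mathcal{J}: p\text{ and }p+h\text{ are prime}\}\ll\frac{h}{\varphi(h)}\frac{S}{(\log S)^2}. \]
Two primes in the same $\mathcal{J}_v$ differ by $O(\log S)$, and $h/\varphi(h)$ has bounded mean. It follows that $\sum_v\pi_v^2\ll S/\log S$, whence
\[ \#\{v:\pi_v\geq1\}\geq\frac{\bigl(\sum_v\pi_v\bigr)^2}{\sum_v\pi_v^2}\gg\frac{S}{\log S}. \]
This proves Proposition~\ref{prop:primes}. \qed

\section{The family of curves} \label{sec:curves}

We now prove Proposition~\ref{prop:curves}. Fix a configuration, and work over $\CC$ until Section~\ref{ssec:spec}. Let $\mathcal{K}$ be the set of $\kappa\in\CC^I$ such that $\kappa_i\neq\kappa_{i'}$ for all twins $i,i'$, and let $\Omega=\mathcal{K}\times\CC^\times$. Put
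\[ z_i=y-f_i(x)-\kappa_i,\qquad u=\prod_{i\in I}z_i^{a_i}. \]
For $(\kappa,c)\in\Omega$, let $C^\circ$ be the affine plane curve $u=c$. The functions $z_i$ do not vanish on it. Let $\Delta\subset\Omega$ be the set of parameters for which $u$ has a critical point on $C^\circ$. Outside $\Delta$, we write $C$ for the smooth compactification of $C^\circ$.

\subsection{The points at infinity}

\begin{lemma} \label{lem:infinity}
Locally uniformly on $\Omega$, the following holds for large $R$. The part of $C^\circ$ where $|x|>R$ is a disjoint union of pieces indexed by $I$, and the $i$-th piece has an equation
\[ \zeta_i^{a_i}=c\,x^{-m_i}, \]
where $\zeta_i/z_i$ is a holomorphic function of $1/x$, $z_i$ and $\kappa$ which does not vanish near $1/x=z_i=0$.
\end{lemma}

\begin{proof}
Take $\varepsilon>0$ with $3\varepsilon<|\kappa_i-\kappa_{i'}|$ for all twins. For large $|x|$, the discs $|z_i|\leq\varepsilon$ in the $y$-plane are disjoint. Since $z_j=z_i+f_i(x)-f_j(x)+\kappa_i-\kappa_j$, we have
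\[ u=z_i^{a_i}x^{m_i}U_i, \]
where $U_i$ is a polynomial in $1/x$, $z_i$ and $\kappa$ which is bounded away from zero on the $i$-th disc. As $m_i\geq1$, Rouch\'e's theorem gives $a_i$ solutions of $u=c$ in this disc, and they satisfy $z_i\to0$ as $x\to\infty$. The polynomial $u$ is monic of degree $\sum a_i$ in $y$, so there are no other solutions. It remains to set $\zeta_i=z_iU_i^{1/a_i}$.
\end{proof}

In particular, $C^\circ$ is an unramified cover of the $x$-line over $|x|>R$, and the part where $|x|\leq 2R$ is compact. The family is therefore topologically locally trivial at infinity. By Ehresmann's theorem, it is a locally trivial fibration over $\Omega\setminus\Delta$.

Write $e_i=\gcd(a_i,m_i)$. The $i$-th piece contributes $e_i$ points to $C\setminus C^\circ$, and at each of them
\begin{equation} \label{eq:ord}
\ord(x)=-a_i/e_i,\qquad \ord(z_i)=m_i/e_i .
\end{equation}
At these points the function $z_j$ has a pole if $f_j\neq f_i$, and is finite and nonzero if $j$ is the twin of $i$.

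The differential $dx/\partial_y\log u=-dy/\partial_x\log u$ has neither zeros nor poles on $C^\circ$. Since $\partial_y\log u=\sum_ja_j/z_j$, its order at the points \eqref{eq:ord} is $(m_i-a_i)/e_i-1$. Summing these orders gives the formula \eqref{eq:genus} for the genus, once we know that $C$ is connected. This is shown in Lemma~\ref{lem:order}.

\subsection{The singular members}

\begin{lemma} \label{lem:disc}
The set $\Delta$ is an irreducible hypersurface which dominates $\mathcal{K}$. It has a smooth dense Zariski open subset $\Delta^\circ$ over which $C^\circ$ contains exactly one critical point of $u$, and this critical point is nondegenerate. The map $\pi_1(\Delta^\circ)\to\pi_1(\Omega)$ is surjective.
\end{lemma}

\begin{proof}
On the space of $(x,y,\kappa)$ with $\kappa\in\mathcal{K}$ and $u\neq0$, use the coordinates $x$, $y$ and $\tau_i=a_i/z_i$. They are subject only to $\tau_i\neq0$ for all $i$ and $\tau_i\neq\tau_{i'}$ for twins. The critical scheme $Z$ is defined by
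\begin{equation} \label{eq:crit}
\sum_i\tau_i=0,\qquad\sum_i\tau_if_i'(x)=0 .
\end{equation}
By (C3), these linear equations are independent for every $x$. Hence $Z$ is an open subset of a vector bundle of rank $\#I-2$ over the plane.

Choose $x_0$ such that distinct polynomials $f_i$ have distinct derivatives at $x_0$, and let $\Lambda$ be the space of solutions of \eqref{eq:crit} at $x=x_0$. We claim that the forms $\tau_i$ and the forms $\tau_i-\tau_{i'}$, one for each pair of twins, are pairwise linearly independent on $\Lambda$. A combination of two of them involves at most two distinct polynomials. If it vanishes on $\Lambda$, its coefficients are of the form $\alpha+\beta f_j'(x_0)$. By (C2), these coefficients vanish for two distinct polynomials, so $\alpha=\beta=0$, which proves the claim. In particular $Z$ is nonempty, and so it is smooth and irreducible of dimension $\#I$.

The map $(\kappa,u):Z\to\Omega$ is proper by Lemma~\ref{lem:infinity}, and it is finite because $Z$ is affine. Its image $\Delta$ is thus an irreducible hypersurface. On $Z$ one has
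\begin{equation} \label{eq:tangent}
d\log c=-\sum_i\tau_i\,d\kappa_i .
\end{equation}
Hence $c$ is locally constant on the fibres of $Z\to\mathcal{K}$, which are therefore finite. This map is then dominant, and so generically \'etale. It is \'etale exactly at the nondegenerate critical points.

At a general point of $\Delta$, the tangent hyperplane is given by \eqref{eq:tangent}. It determines the $\tau_i$ and hence the $z_i$. By (C3) it also determines $x$, and then $y$. So $Z\to\Delta$ is birational, and we take for $\Delta^\circ$ an open set over which it is an isomorphism and $Z$ is \'etale over $\mathcal{K}$.

Removing a proper subvariety from the smooth variety $Z$ induces a surjection on fundamental groups, so it remains to see that $\pi_1(Z)\to\pi_1(\Omega)$ is surjective. The group $\pi_1(\Omega)$ is free abelian, with coordinates the winding numbers of
\[ c=\prod_j(a_j/\tau_j)^{a_j}\qquad\text{and}\qquad\kappa_i-\kappa_{i'}=\frac{\tau_i-\tau_{i'}}{\tau_i\tau_{i'}}, \]
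the latter taken once for each pair of twins. By the claim, a small loop in $\Lambda$ around a general point of the hyperplane $\tau_i=\tau_{i'}$ gives the basis vector of that pair. A small loop around $\tau_i=0$, for a twin $i$, has winding number $-1$ for $c$. These loops generate $\pi_1(\Omega)$.
\end{proof}

Call $\kappa\in\mathcal{K}$ \emph{general} if the line $\{\kappa\}\times\CC^\times$ meets $\Delta$ only in $\Delta^\circ$, and if the curves $z_i=0$ cross transversally in the affine plane with no three through a point. This holds on a dense Zariski open set. By \eqref{eq:tangent}, the line then meets $\Delta$ transversally.

\subsection{The order of the torsion points}

Fix a general $\kappa$ and a value $c$ with $(\kappa,c)\notin\Delta$. Let $Y\subset\CC^2$ be the open set where $u\neq0$, let $G=\pi_1(Y)$, and let $K$ be the kernel of the winding number $u_*:G\to\Z$. A meridian of the curve $z_i=0$ has winding number $a_i$, so $u_*$ is surjective.

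Let $\widetilde Y\to\CC$ be the pullback of $u:Y\to\CC^\times$ by the exponential map. The space $\widetilde Y$ is connected, with fundamental group $K$. By Lemmas~\ref{lem:infinity} and~\ref{lem:disc}, the map $\widetilde Y\to\CC$ is locally trivial at infinity along the fibres, its critical points are nondegenerate and its critical values are discrete. The local theory of Lefschetz (see~\cite{Lam}) now shows that
\begin{equation} \label{eq:cells}
\text{up to homotopy, $\widetilde Y$ is obtained from $C^\circ$ by attaching $2$-cells along vanishing cycles.}
\end{equation}

If $i$ has a twin, then $a_i=1$ and the $i$-th piece has a single point at infinity. We denote it by $P_i$.

\begin{lemma} \label{lem:order}
The curve $C$ is connected. For twins $i$ and $i'$, the class of $P_i-P_{i'}$ has exact order $m_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:cells}, the curve $C^\circ$ is connected and $\pi_1(C^\circ)\to K$ is surjective.

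Let $w=z_i/z_{i'}$. The difference $z_i-z_{i'}$ is constant, so $w$ takes the value $1$ at every point at infinity other than $P_i$ and $P_{i'}$. By \eqref{eq:ord} and the equality $m_i=m_{i'}$, we get
\[ \divi(w)=m_i(P_i-P_{i'}). \]
Suppose that the order is a proper divisor of $m_i$. Then $w$ is an $\ell$-th power on $C^\circ$ for some prime $\ell$. The winding number $w_*:G\to\Z$ then vanishes modulo $\ell$ on the image of $\pi_1(C^\circ)$, which is $K$. It follows that $w_*\equiv\mu u_*\bmod\ell$ for some integer $\mu$. A meridian of $z_i=0$ gives $\mu\equiv1$. A meridian of $z_j=0$, where $j$ belongs to another pair of twins, gives $\mu\equiv0$. This is a contradiction.
\end{proof}

\subsection{The monodromy}

We adapt the usual proof of irreducibility for Lefschetz pencils (see~\cite{Lam}) to the base $\Omega$, which is not simply connected. The group $\Pi=\pi_1(\Omega\setminus\Delta)$ acts on $V=H^1(C,\CC)$. Let $\Pi_0$ be the kernel of $\Pi\to\pi_1(\Omega)$. It is generated by the meridians of $\Delta$. By the Picard--Lefschetz formula, each meridian acts as
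\[ \eta\longmapsto\eta\pm\eta(\delta)\,\delta^*, \]
where $\delta$ is its vanishing cycle and $\delta^*$ is the Poincar\'e dual of $\delta$.

\begin{lemma} \label{lem:span}
The only class in $V$ which is zero on all vanishing cycles is $0$.
\end{lemma}

\begin{proof}
Let $V_0$ be the space of such classes, and suppose that $V_0\neq0$. It is stable under $\Pi$. Restriction to $C^\circ$ is injective, so \eqref{eq:cells} embeds $V_0$ in $\Hom(K,\CC)$. Under this embedding, the monodromy along a loop in the $c$-line which winds once around the origin corresponds to conjugation by an element of $G$ of winding number one. An eigenvector of this monodromy is a nonzero $\eta\in V_0$ such that, for some $s\in\CC^\times$,
\begin{equation} \label{eq:eigen}
\eta(\gamma\xi\gamma^{-1})=s^{u_*(\gamma)}\eta(\xi)\qquad(\gamma\in G,\ \xi\in K).
\end{equation}

Suppose first that $s=1$. Then $\eta$ extends to a homomorphism on $G=K\rtimes\Z$, and is thus represented by a form $\sum_j\beta_j\,d\log z_j$. Since $\eta$ comes from $C$, this form has no residue at the points of $C\setminus C^\circ$. These are linear conditions on $\beta$ with integer coefficients. Hence $\beta$ is a complex linear combination of integer vectors $b$ such that $\prod_jz_j^{b_j}$ has trivial divisor on $C$. Such functions are constant on $C$, so $\eta=0$, a contradiction.

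Suppose now that $s\neq1$. Choose twins $i,i'$ and consider the map
\[ z_i:Y\longrightarrow\CC\setminus\{0,\kappa_{i'}-\kappa_i\}. \]
It is smooth and surjective, and each fibre is the $x$-line with finitely many points removed. For a smooth surjective morphism of smooth connected varieties with connected fibres, the image of the fundamental group of a general fibre is the kernel of the induced map on fundamental groups~\cite[Lemma~1.5]{Nor}. This image is therefore a normal subgroup $H$ of $G$.

The points removed from a fibre are the roots of the polynomials $z_i+f_i(x)-f_j(x)+\kappa_i-\kappa_j$ with $j\neq i,i'$. As $\kappa$ is general, they remain simple and distinct for $z_i$ in a small disc around $0$. The fibration is thus a product over the punctured disc, and there is a meridian $\gamma$ of $z_i=0$ which centralises $H$. Since $u_*(\gamma)=1$, the relation \eqref{eq:eigen} shows that $\eta$ vanishes on $H\cap K$.

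Let $j$ belong to another pair of twins. A small loop in the fibre around a zero of $z_j$ gives $\gamma'\in H$ with $u_*(\gamma')=1$. For every $\xi\in K$, the commutator $\gamma'\xi\gamma'^{-1}\xi^{-1}$ lies in $H\cap K$, because both subgroups are normal. Applying \eqref{eq:eigen} gives $(s-1)\eta(\xi)=0$. So again $\eta=0$.
\end{proof}

\begin{lemma} \label{lem:irred}
The action of $\Pi_0$ on $V$ is irreducible.
\end{lemma}

\begin{proof}
As $\Delta$ is irreducible, its meridians are conjugate in $\Pi$. A meridian is central in the fundamental group of a punctured tubular neighbourhood of $\Delta^\circ$. By Lemma~\ref{lem:disc}, its centraliser in $\Pi$ therefore surjects onto $\pi_1(\Omega)=\Pi/\Pi_0$. It follows that the meridians are already conjugate in $\Pi_0$.

Let $V_1$ be a nonzero subspace stable under $\Pi_0$. By Lemma~\ref{lem:span}, there are $\eta\in V_1$ and a vanishing cycle $\delta$ with $\eta(\delta)\neq0$. The Picard--Lefschetz formula gives $\delta^*\in V_1$. By conjugacy, $V_1$ contains the duals of all vanishing cycles, and these span $V$ by Lemma~\ref{lem:span}.
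\end{proof}

\subsection{Specialisation} \label{ssec:spec}

Let $g$ be the genus \eqref{eq:genus}, which is positive by Lemma~\ref{lem:order}. Choose a dense open subset $B\subset\Omega\setminus\Delta$ defined over $\Q$, on which $\kappa$ is general and over which the curves $C$ form a smooth projective family. At a rational point of $B$, each $P_i$ is rational, since it is the only zero of $z_i$ on $C$. Lemma~\ref{lem:order} thus provides the required points of $J(\Q)$. We still have to control the endomorphisms.

By Lemma~\ref{lem:irred} and Burnside's theorem, the image of $\Pi_0$ spans a subgroup of finite index in $\End(H_1(C,\Z))$. Fix a prime $\ell>4g^2+1$ which does not divide this index, and let $\Gamma$ be the image of $\Pi_0$ in the automorphism group of $J[\ell]$. The group $\Gamma$ is generated by transvections, which have order $\ell$, and only the scalars commute with it.

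The map $\pi_1(B)\to\Pi$ is surjective. Hence, by Hilbert's irreducibility theorem~\cite[Chapter~3]{Ser}, the Galois group of $\Q(J[\ell])/\Q$ contains a conjugate of $\Gamma$ for all points of $B(\Q)$ outside a thin set. Consider such a point, and choose the identification of $J[\ell]$ so that this conjugate is $\Gamma$.

Since $\ell\geq3$, every geometric endomorphism of $J$ is defined over $\Q(J[\ell])$, by a theorem of Silverberg~\cite[Theorem~2.4]{Sil}. So $\Gamma$ acts on the lattice $\End(J_{\Qbar})$, whose rank is at most $4g^2<\ell-1$. A lattice of this rank has no automorphism of order $\ell$, so the action is trivial. The algebra $\End(J_{\Qbar})/\ell$ embeds in $\End(J[\ell])$, and we have just seen that it commutes with $\Gamma$. It therefore has dimension one, and $\End(J_{\Qbar})=\Z$.

Finally, the monodromy on $V$ contains a nontrivial transvection and is thus infinite, so the family is not isotrivial. The points of $B$ giving a fixed geometric isomorphism class then lie in a proper closed subset. As $B(\Q)$ is not thin, the curves that we have obtained fall into infinitely many such classes. This completes the proof of Proposition~\ref{prop:curves}. \qed

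\end{document}
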